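\documentclass[10pt]{article}
\usepackage{theorem}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand*\re{\mathbb{R}}
\newcommand*\BO{\mathcal{B}_1(\Omega)}
\newcommand*\DO{\mathcal{D}_1(\Omega)}
\newcommand*\K{\mathcal{K}}
\newcommand*\Fsup{F_{\Omega}^{\sup}}

\begin{document}

\title{Extremals for the Singular Moser-Trudinger Inequality via Transplantation
along a Maximizing Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\re^n$ be bounded and open, and let $\alpha>0$ and $\beta\in[0,n)$
satisfy $\alpha/\alpha_n+\beta/n\leq1$, where $\alpha_n$ is Moser's constant. By a
theorem of Adimurthi and Sandeep, the functional
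$$
  \int_{\Omega}\frac{e^{\alpha|u|^{n/(n-1)}}-1}{|x|^{\beta}}\,dx
$$
is bounded on the unit ball of $W_0^{1,n}(\Omega)$. Csat\'o, Roy and Nguyen showed that
its supremum is attained if $\Omega$ is smooth. We give a short self-contained proof of
both facts, with no assumption on $\partial\Omega$. A test function on the half-line is
transplanted to the level sets of the maximizing sequence itself, so that neither the
Green's function nor any theory of the $n$-Laplace equation is needed.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 46E35 (26D10, 49J10).}
\footnotetext{\textit{Key words and phrases.} Moser-Trudinger inequality, extremal
function, level sets.}}

\section{Introduction}

Let $n\geq2$ and let $\Omega\subset\re^n$ be a bounded open set. Write $\omega_{n-1}$ for
the area of the unit sphere and $\alpha_n=n\omega_{n-1}^{1/(n-1)}$. Sharpening a result of
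Trudinger \cite{Trudinger}, Moser \cite{Moser} proved that
$$
  \sup_{\substack{v\in W_0^{1,n}(\Omega)\\ \|\nabla v\|_{L^n}\leq1}}
  \int_{\Omega}\left(e^{\alpha_n|v|^{\frac{n}{n-1}}}-1\right)dx<\infty .
$$
Extremal functions were found by Carleson-Chang \cite{CC} on balls, by Struwe
\cite{Struwe} on planar domains near a disk, and by Flucher \cite{Flucher} on general
planar domains. Flucher's method, harmonic transplantation, was taken to higher dimensions
by Lin \cite{Lin}, with details supplied in \cite{CRN}. A second method is blow-up
analysis, see Y.~Li \cite{Li}. For balls there is also a recent proof by duality, due to
J.~Li and Sun \cite{LiSun}.

Adimurthi-Sandeep \cite{AS} inserted the weight $|x|^{-\beta}$ and showed that the supremum
with exponent $\alpha$ is finite when
\begin{equation}\label{eq:alpha beta}
  \alpha>0,\qquad \beta\in[0,n),\qquad \frac{\alpha}{\alpha_n}+\frac{\beta}{n}\leq1 .
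\end{equation}
In the plane, extremals for this problem were obtained by Csat\'o-Roy \cite{CR1},
\cite{CR2}, and later by Yang-Zhu \cite{YZ} and Iula-Mancini \cite{IM}. For smooth $\Omega$
in any dimension the result is the main theorem of Csat\'o-Roy-Nguyen \cite{CRN}. Every
proof for general domains that we know of goes through the Green's function. Here we give
an elementary proof which does not, and which needs no regularity of the boundary.

\begin{theorem}\label{theorem:main}
Let $n\geq2$, let $\Omega\subset\re^n$ be a nonempty bounded open set, and assume
\eqref{eq:alpha beta}. Then there is a nonnegative $u\in W_0^{1,n}(\Omega)$ with
$\|\nabla u\|_{L^n}\leq1$ and
$$
  \int_{\Omega}\frac{e^{\alpha u^{\frac{n}{n-1}}}-1}{|x|^{\beta}}\,dx
  =\sup_{\substack{v\in W_0^{1,n}(\Omega)\\ \|\nabla v\|_{L^n}\leq1}}
  \int_{\Omega}\frac{e^{\alpha|v|^{\frac{n}{n-1}}}-1}{|x|^{\beta}}\,dx<\infty .
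$$
\end{theorem}

The proof rests on one estimate, Theorem \ref{theorem:high levels}: above a fixed height,
a smooth admissible function can collect at most a fixed fraction $\theta<1$ of the
supremum. A maximizing sequence therefore cannot tend to zero, and this gives compactness.
Two observations lead to the estimate.
\smallskip

\textit{1.} Transplantation works because the flux
$\int_{\{G=t\}}|\nabla G|^{n-1}d\mathcal{H}^{n-1}$ of the $n$-Green's function $G$ does not
depend on $t$. But, up to a harmless regularization, \emph{any} smooth $u\geq0$ with
compact support acquires this property once its levels are relabelled. Thus $u$ is a
function of a coordinate $w$ to which other profiles can be transplanted, and the
isoperimetric inequality shows that
$$
  \rho(s)=e^{s}\int_{\{w>s\}}|x|^{-\beta}dx\quad\text{ is nonincreasing.}
$$

\textit{2.} There is no need to find the concentration level of $\Omega$. Fix a large $T$.
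Since $\rho\leq\rho(T)$ on $[T,\infty)$, the contribution of $u$ on $\{w>T\}$ is at most
$\rho(T)$ times a one-dimensional integral. Since $\rho\geq\rho(T)$ on $[0,T]$, the
supremum is at least $\rho(T)$ times another one. The unknown factor $\rho(T)$ cancels,
and the two integrals are compared on the half-line. This replaces the longest part of
\cite{CRN}, the domain to ball construction, which relies on $n$-harmonic replacement,
Harnack's inequality, $C^{1,\gamma}$ estimates up to the boundary and the classification
of isolated singularities.
\smallskip

The argument is the same for all $\alpha$ and $\beta$, and for the origin inside, outside
or on the boundary of $\Omega$. It uses no symmetrization and no point of concentration.
Apart from standard facts on Sobolev functions and integration, we quote only the sharp
Sobolev inequality in $W^{1,1}(\re^n)$. The one-dimensional estimates are those of
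Carleson-Chang, and we prove them in the Appendix. Unlike \cite{CRN}, we obtain no formula
for the concentration level.

Several ingredients are borrowed. The relabelling of levels is the change of variable used
by P\'olya-Szeg\H{o} \cite{PS} and Maz'ya \cite[Chapter 2]{Mazya} to estimate capacities.
Related reductions to Moser's one-dimensional lemma, aimed at boundedness, appear in
Marshall \cite{Marshall} and in \cite{DWWZ}. The differential inequality for the
distribution function is derived as in Talenti \cite{Talenti}. For the Green's function,
the monotonicity of $\rho$ is proved in \cite[Section 3]{CRN}, and transplanting a profile
from the ball is the idea of \cite{Flucher}. What we believe to be new is to transplant
along the maximizing sequence and to use the monotonicity on both sides of one level.

\section{Notations and Definitions}

From now on $n$, $\Omega$, $\alpha$ and $\beta$ are as in Theorem \ref{theorem:main}, and
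$$
  p=\frac{n}{n-1}\in(1,2],\qquad d\mu=\frac{dx}{|x|^{\beta}} .
$$
Note that $\mu(\Omega)<\infty$. Functions on $\Omega$ are extended by zero.
\smallskip

$-$ We set $\BO=\{u\in W_0^{1,n}(\Omega):\|\nabla u\|_{L^n}\leq1\}$ and
$$
  F_{\Omega}(u)=\int_{\Omega}\left(e^{\alpha|u|^p}-1\right)d\mu,\qquad
  \Fsup=\sup_{u\in\BO}F_{\Omega}(u)\in(0,\infty].
$$

$-$ $\DO$ is the set of nonnegative $u\in C_c^{\infty}(\Omega)$ with
$0<\|\nabla u\|_{L^n}<1$. If $u\in\BO$, then $|u|$ is the almost everywhere limit of a
sequence in $\DO$, by density. So Fatou's lemma gives
\begin{equation}\label{eq:smooth}
  \Fsup=\sup_{u\in\DO}F_{\Omega}(u).
\end{equation}

$-$ A \emph{profile} is a bounded, nondecreasing Lipschitz function $\phi$ on $[0,\infty)$
with $\phi(0)=0$. We write $\K$ for the set of profiles with
$\int_0^{\infty}(\phi')^n\leq1$, and
$$
  J(\phi)=\int_0^{\infty}\left(e^{\phi(s)^p}-1\right)e^{-s}\,ds .
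$$
By H\"older's inequality every profile satisfies
\begin{equation}\label{eq:holder}
  \phi(s)^p\leq s\left(\int_0^s(\phi')^n\right)^{\frac1{n-1}}.
\end{equation}
In particular $\phi(s)^p\leq s$ if $\phi\in\K$.

\section{Some Preliminary Results}

The sharp Sobolev inequality of Federer-Fleming \cite{FF} and Maz'ya \cite{Mazya}, which
is equivalent to the isoperimetric inequality, states that
\begin{equation}\label{eq:sobolev}
  \alpha_n\int_{\re^n}|V|^p\,dy\leq\left(\int_{\re^n}|\nabla V|\,dy\right)^p
\end{equation}
for Lipschitz functions $V$ with compact support. The next lemma is the only place where
the bound on $\alpha$ and the form of the weight matter. It also follows from the weighted
isoperimetric inequality of \cite{Alvino}. The substitution in its proof is well known, see
for instance \cite{DongLu}.

\begin{lemma}\label{lemma:sobolev}
Every Lipschitz function $v$ with compact support satisfies
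$$
  \alpha\int_{\re^n}|v|^p\,d\mu\leq
  \left(\int_{\re^n}|\nabla v|^n\,dx\right)^{\frac1{n-1}}\mu(\{\nabla v\neq0\}).
$$
\end{lemma}

\begin{proof}
Let $a=1-\beta/n\in(0,1]$, so that $\alpha\leq a\alpha_n$. Put $y=|x|^{a-1}x$ and
$V(y)=v(x)$. Since $x=|y|^{1/a-1}y$ is a locally Lipschitz function of $y$, the function
$V$ is Lipschitz with compact support. For $x\neq0$ the symmetric matrix
$\partial y/\partial x$ has the eigenvalue $a|x|^{a-1}$ once and $|x|^{a-1}$ with
multiplicity $n-1$. Hence $dy=a\,d\mu$ and
$|\nabla V(y)|\leq a^{-1}|x|^{\beta/n}|\nabla v(x)|$. Now \eqref{eq:sobolev} gives
$$
  a\alpha_n\int_{\re^n}|v|^p\,d\mu\leq
  \left(\int_{\{\nabla v\neq0\}}|\nabla v|\,|x|^{-\beta/p}\,dx\right)^p,
$$
and we conclude by H\"older's inequality.
\end{proof}

The following is a simple case of Lions' compactness theorem \cite[Theorem I.6]{Lions}. We
include the usual proof by truncation.

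\begin{lemma}\label{lemma:compactness}
Suppose $\Fsup<\infty$. Let $u_i\in\BO$ be nonnegative and converge almost everywhere to
$u\in\BO$, where $u\neq0$. Then $F_{\Omega}(u_i)\to F_{\Omega}(u)$.
\end{lemma}

\begin{proof}
The functions $\min\{u_i,1\}$ are bounded in $W_0^{1,n}(\Omega)$, so they converge weakly
to their pointwise limit $\min\{u,1\}\neq0$. By weak lower semicontinuity there is
$\eta\in(0,1)$ such that, for large $i$,
$$
  \|\nabla(u_i-1)_+\|_{L^n}^n\leq1-\|\nabla\min\{u_i,1\}\|_{L^n}^n\leq\eta^n .
$$
Thus $v_i=(u_i-1)_+/\eta\in\BO$, and by convexity
$$
  u_i^p\leq(1+\eta v_i)^p\leq(1-\eta)^{1-p}+\eta v_i^p .
$$
Since $F_{\Omega}(v_i)\leq\Fsup$, the functions $e^{\alpha u_i^p}$ are bounded in
$L^{1/\eta}(\Omega,\mu)$ for large $i$. Vitali's theorem now applies.
\end{proof}

Finally we state the Carleson-Chang estimates \cite{CC} in the form we need. The proof is
in the Appendix.

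\begin{proposition}\label{prop:half line}
There exist $T>0$, $\theta\in(0,1)$ and $\psi\in\K$, depending only on $n$, such that
$\psi$ is constant on $[T,\infty)$ and
$$
  \int_T^{\infty}e^{\phi(s)^p-s}\,ds\leq\theta J(\psi)\quad\text{ for all }\phi\in\K .
$$
\end{proposition}

\section{Level Set Construction}

In this section we prove the estimate announced in the Introduction.

\begin{theorem}\label{theorem:high levels}
We have $\Fsup<\infty$. Moreover, with $T$ and $\theta$ from Proposition
\ref{prop:half line},
$$
  \int_{\{\alpha u^p>T\}}e^{\alpha u^p}\,d\mu\leq\theta\,\Fsup
  \quad\text{ for all }u\in\DO .
$$
\end{theorem}

The function $w$ of the next lemma takes the place of the Green's function.

\begin{lemma}\label{lemma:coordinate}
For every $u\in\DO$ there are a continuous function $w:\Omega\to[0,\infty)$ and
$\phi\in\K$ with the following properties:

(a) $\alpha^{1/p}u=\phi(w)$.

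(b) $\alpha^{-1/p}\psi(w)\in\BO$ for every $\psi\in\K$.

(c) The function $\rho(s)=e^s\mu(\{w>s\})$ is nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
\textit{Step 1 (definition of $w$).} Let $M=\max u$. For $t\geq0$ and $h>0$ put
$v_{t,h}=\min\{(u-t)_+,h\}$. Recall that $\nabla u=0$ almost everywhere on each level set
of $u$. The vector field $X=|\nabla u|^{n-2}\nabla u$ is $C^1$ with compact support, so
\begin{equation}\label{eq:layer}
  \int_{\{t\leq u\leq t+h\}}|\nabla u|^n\,dx=\int_{\Omega}|\nabla v_{t,h}|^n\,dx
  =\int_{\Omega}\langle X,\nabla v_{t,h}\rangle\,dx
  \leq h\,\|\operatorname{div}X\|_{L^1}.
\end{equation}
Hence the image of the measure $|\nabla u|^ndx$ under $u$ has a bounded density $q\geq0$
on $[0,M]$. Since $\int_0^Mq<1$, we can choose $\epsilon>0$ with
$\int_0^M(q+\epsilon)=1$. Define
$$
  \sigma(t)=\alpha\int_0^t\big(q(\tau)+\epsilon\big)^{-\frac1{n-1}}\,d\tau
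  \quad(0\leq t\leq M),\qquad w=\sigma(u).
$$
Then $\sigma$ is an increasing bi-Lipschitz map of $[0,M]$ onto $[0,\sigma(M)]$, and
\begin{equation}\label{eq:flux}
  (\sigma')^{n-1}(q+\epsilon)=\alpha^{n-1}\quad\text{ almost everywhere.}
\end{equation}

\textit{Step 2 (proof of (a) and (b)).} Let $\phi=\alpha^{1/p}\sigma^{-1}$ on
$[0,\sigma(M)]$, and extend it by a constant. Then (a) holds. Moreover $\phi\in\K$,
because $n/p=n-1$ and \eqref{eq:flux} give
$$
  \int_0^{\infty}(\phi')^n\,ds=\alpha^{n-1}\int_0^M(\sigma')^{1-n}\,dt
  =\int_0^M(q+\epsilon)\,dt=1 .
$$
If $\psi\in\K$, then $v=\alpha^{-1/p}\psi(\sigma(u))$ is Lipschitz with compact support in
$\Omega$. By the chain rule, the definition of $q$ and \eqref{eq:flux},
$$
  \int_{\Omega}|\nabla v|^n\,dx=\alpha^{1-n}\int_0^M\psi'(\sigma)^n(\sigma')^n\,q\,dt
  \leq\int_0^M\psi'(\sigma)^n\,\sigma'\,dt\leq1 .
$$

\textit{Step 3 (proof of (c)).} The function $m(t)=\mu(\{u>t\})$ is positive and
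nonincreasing on $[0,M)$. Let $0\leq t<t+h<M$. We have $v_{t,h}=h$ on $\{u>t+h\}$ and
$\nabla v_{t,h}=0$ almost everywhere outside $\{t<u\leq t+h\}$. So Lemma
\ref{lemma:sobolev} and the first equality in \eqref{eq:layer} yield
$$
  \alpha h^p\,m(t+h)\leq\left(\int_t^{t+h}q\right)^{\frac1{n-1}}\big(m(t)-m(t+h)\big).
$$
Dividing by $h^p$ and letting $h\to0$, we get $\alpha m\leq-q^{1/(n-1)}m'$ almost
everywhere, and hence $(\log m)'\leq-\sigma'$. Because $\log m$ is nonincreasing, it
follows for $0\leq t_1<t_2<M$ that
$$
  \log m(t_2)-\log m(t_1)\leq\int_{t_1}^{t_2}(\log m)'\,dt\leq\sigma(t_1)-\sigma(t_2).
$$
Thus $\rho(\sigma(t))=e^{\sigma(t)}m(t)$ is nonincreasing on $[0,M)$. Finally $\rho=0$ on
$[\sigma(M),\infty)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{theorem:high levels}).]
Let $u\in\DO$. Take $w$, $\phi$, $\rho$ from Lemma \ref{lemma:coordinate} and $\psi$ from
Proposition \ref{prop:half line}.
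\smallskip

\textit{Step 1 (above the level $T$).} By (a) and \eqref{eq:holder} we have
$\alpha u^p=\phi(w)^p\leq w$, so $\{\alpha u^p>T\}\subset\{w>T\}$. The function
$g=e^{\phi^p}$ is bounded, Lipschitz and nondecreasing. The layer cake formula, (c) and an
integration by parts give
$$
  \int_{\{w>T\}}g(w)\,d\mu=g(T)e^{-T}\rho(T)+\int_T^{\infty}g'(s)e^{-s}\rho(s)\,ds
  \leq\rho(T)\int_T^{\infty}g(s)e^{-s}\,ds .
$$
Therefore, by Proposition \ref{prop:half line},
\begin{equation}\label{eq:above}
  \int_{\{\alpha u^p>T\}}e^{\alpha u^p}\,d\mu\leq\theta\,\rho(T)J(\psi).
\end{equation}
Since $\rho(T)\leq\rho(0)\leq\mu(\Omega)$, this implies
$F_{\Omega}(u)\leq(e^T+J(\psi))\mu(\Omega)$. Hence $\Fsup<\infty$ by \eqref{eq:smooth}.
\smallskip

\textit{Step 2 (below the level $T$).} The function $f=e^{\psi^p}-1$ is Lipschitz and
nondecreasing, vanishes at $0$, and is constant on $[T,\infty)$. By (b), the layer cake
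formula and (c),
\begin{equation}\label{eq:below}
  \Fsup\geq\int_{\Omega}f(w)\,d\mu=\int_0^Tf'(s)e^{-s}\rho(s)\,ds
  \geq\rho(T)\int_0^Tf'(s)e^{-s}\,ds=\rho(T)J(\psi).
\end{equation}
Inserting \eqref{eq:below} into \eqref{eq:above} proves the theorem.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof (Theorem \ref{theorem:main}).]
By \eqref{eq:smooth} there is a sequence $\{u_i\}\subset\DO$ with
$F_{\Omega}(u_i)\to\Fsup$. By Rellich's theorem we may assume that it converges weakly in
$W_0^{1,n}(\Omega)$ and almost everywhere to a nonnegative $u\in\BO$. Theorem
\ref{theorem:high levels} gives $0<\Fsup<\infty$ and
$$
  F_{\Omega}(u_i)\leq\int_{\{\alpha u_i^p\leq T\}}\left(e^{\alpha u_i^p}-1\right)d\mu
  +\theta\,\Fsup .
$$
If $u=0$, the integral on the right tends to zero by dominated convergence. Then
$\Fsup\leq\theta\Fsup$, which is impossible. So $u\neq0$, and Lemma
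\ref{lemma:compactness} shows that $F_{\Omega}(u)=\Fsup$.
\end{proof}

\section{Appendix: the Half-Line}

It remains to prove Proposition \ref{prop:half line}. We write
$$
  H=1+\frac12+\cdots+\frac1{n-1},
$$
and $c$, $C$ denote positive constants depending only on $n$. We use Young's inequality in
the form
\begin{equation}\label{eq:young}
  pAB\leq A^p+\frac{B^n}{n-1}\qquad(A,B\geq0).
\end{equation}
The three lemmas below are essentially due to Carleson-Chang \cite{CC}. We prove the first
by an entropy argument; see \cite{DEJ} and \cite{LiSun} for duality arguments of this
kind.

\begin{lemma}\label{lemma:log}
Every profile $\xi$ satisfies
$$
  \log\int_0^{\infty}e^{p\xi(s)-s}\,ds\leq H+\frac1{n-1}\int_0^{\infty}(\xi')^n\,ds .
$$
\end{lemma}

\begin{proof}
Let $R=\int_0^{\infty}e^{p\xi-s}ds$, $P=e^{p\xi-s}/R$ and $z(s)=\int_s^{\infty}P$. Then $z$
decreases from $1$ to $0$ and is $O(e^{-s})$. Multiply the identity
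$\log R=p\xi-s-\log P$ by $P=-z'$, integrate by parts and use \eqref{eq:young}. With
$Q=z-z^p>0$ this gives
$$
  \log R=\int_0^{\infty}\big(pz\xi'-z-P\log P\big)\,ds
  \leq\frac1{n-1}\int_0^{\infty}(\xi')^n\,ds-\int_0^{\infty}\big(Q+P\log P\big)\,ds .
$$
From $\log(Q/P)\leq Q/P-1$ we get $Q+P\log P\geq P(1+\log Q)$. So the last term, including
its sign, is at most
$$
  -\int_0^1\big(1+\log(z-z^p)\big)\,dz=-\int_0^1\log\left(1-z^{\frac1{n-1}}\right)dz
  =\sum_{j=1}^{\infty}\frac{n-1}{j(j+n-1)}=H .
$$
\end{proof}

The splitting of the integral in the next proof is taken from \cite{CC}.

\begin{lemma}\label{lemma:tail}
We have
$$
  \limsup_{T\to\infty}\ \sup_{\phi\in\K}\int_T^{\infty}e^{\phi(s)^p-s}\,ds\leq e^H .
$$
\end{lemma}

\begin{proof}
\textit{Step 1.} For $\phi\in\K$ let $\delta(s)=\int_s^{\infty}(\phi')^n$ and
$D(s)=s\,\delta(s)/(n-1)$. By \eqref{eq:holder} and Bernoulli's inequality,
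\begin{equation}\label{eq:deficit}
  \phi(s)^p\leq s\big(1-\delta(s)\big)^{\frac1{n-1}}\leq s-D(s).
\end{equation}
Let $b$ be the first point of $[T,\infty)$ with $D(b)\leq2\log b$, and $b=\infty$ if there
is none. Then
$$
  \int_T^be^{\phi^p-s}\,ds\leq\int_T^{\infty}\frac{ds}{s^2}=\frac1T ,
$$
so we may assume that $b<\infty$. Put $\epsilon=\delta(b)^{1/(n-1)}$. Since
$\epsilon\leq C(b^{-1}\log b)^{1/(n-1)}$ and $b\geq T$, both $\epsilon$ and
$\epsilon\log b$ tend to zero as $T\to\infty$, uniformly in $\phi$. In particular we may
assume that $\epsilon<1/2$.
\smallskip

\textit{Step 2.} Let $A=\phi(b)$ and $\eta(t)=\phi(b+t)-A$. By \eqref{eq:holder} we have
$A^{p-1}\leq b^{1/n}$ and $\eta(t)^p\leq\epsilon t$. Since $p\leq2$, we also have
$(A+\eta)^p\leq A^p+pA^{p-1}\eta+\eta^p$, as one sees by differentiating in $\eta$.
Together with \eqref{eq:deficit} this gives
$$
  \phi(b+t)^p-(b+t)\leq-D(b)+p\,b^{1/n}\eta(t)-(1-\epsilon)t .
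$$
We apply Lemma \ref{lemma:log} to $\xi(s)=b^{1/n}\eta(s/(1-\epsilon))$, for which
$\frac1{n-1}\int_0^{\infty}(\xi')^n=(1-\epsilon)^{1-n}D(b)$, and obtain
$$
  \int_b^{\infty}e^{\phi^p-s}\,ds
  \leq\frac{1}{1-\epsilon}\exp\Big(H+\big((1-\epsilon)^{1-n}-1\big)D(b)\Big)
  \leq\frac{e^{H+C\epsilon\log b}}{1-\epsilon}.
$$
By Step 1 the right-hand side tends to $e^H$, uniformly in $\phi$.
\end{proof}

The test function below is the standard bubble, written on the half-line. Concentrating
test functions of this type are used in \cite{FOR} and \cite{Li}.

\begin{lemma}\label{lemma:test}
There exists $\psi\in\K$ with $J(\psi)>e^H$.
\end{lemma}

\begin{proof}
For $L\geq1$ define
$$
  y(s)=\frac1{1+e^{(s-2L)/(n-1)}},\qquad y_0=y(0),\qquad \xi(s)=\int_0^sy,\qquad
  \psi=\frac{\xi}{\|y\|_{L^n(0,\infty)}}\in\K .
$$
From $(n-1)y'=-y(1-y)$ we find
$$
  e^{p\xi}=\left(\frac{1-y}{1-y_0}\right)^n,\qquad
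  e^{-s}=\left(\frac{y\,(1-y_0)}{y_0\,(1-y)}\right)^{n-1},
$$
and
$$
  E:=\frac1{n-1}\int_0^{\infty}y^n\,ds=\int_0^{y_0}\frac{r^{n-1}}{1-r}\,dr
  =-\log(1-y_0)-H_0,\quad\text{ where }H_0=\sum_{j=1}^{n-1}\frac{y_0^j}{j}.
$$
By \eqref{eq:young} we have $\psi^p\geq p\xi-E$. Hence
$$
  e^{\psi^p-s}\geq e^{H_0}\,\frac{y^{n-1}(1-y)}{y_0^{n-1}}\geq-e^{H_0}\,(y^{n-1})' .
$$
Since $1>y_0\geq y(L)\geq1-e^{-L/(n-1)}$, it follows that
$$
  \int_L^{\infty}\left(e^{\psi^p}-1\right)e^{-s}\,ds\geq e^{H_0}y(L)^{n-1}-e^{-L}
  \geq e^H-Ce^{-L/(n-1)} .
$$
On $[0,1]$ we have $y\geq1/2$, while $E\leq\log(1+e^{2L/(n-1)})\leq CL$. So there
$e^{\psi^p}-1\geq\psi^p\geq c\,s^pL^{-1/(n-1)}$. Adding the contribution of $[0,1]$, we get
$$
  J(\psi)\geq e^H+cL^{-1/(n-1)}-Ce^{-L/(n-1)},
$$
which exceeds $e^H$ for large $L$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:half line}).]
Take $\psi$ from Lemma \ref{lemma:test} and $\theta\in(0,1)$ with $\theta J(\psi)>e^H$.
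The functions $\psi_T(s)=\psi(\min\{s,T\})$ belong to $\K$, and $J(\psi_T)\to J(\psi)$ by
monotone convergence. By Lemma \ref{lemma:tail}, the proposition holds with $\psi_T$ in
place of $\psi$ once $T$ is large enough.
\end{proof}

\end{document}
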